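# A short proof that weighted graphs can be found with $O(m\log n/\log m)$ additive queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that a hidden graph with $n$ vertices, at most $m$ edges, and weights of absolute value in $[\alpha,\beta]$ can be found in randomized polynomial time with $O(m\log(\beta/\alpha)\log n/\log m)$ additive queries. Choi later removed the dependence on the weights. We give a short, self-contained proof of the stronger statement. It rests on an inclusion–exclusion identity that evaluates many sums with large integer coefficients at an amortized cost of two ordinary weighings each. The same identity gives a deterministic algorithm with the same query bound for positive weights.

## 1. Introduction

Let $G$ be a hidden simple graph on a known set of $n$ vertices, with at most $m$ edges, each of nonzero real weight. An *additive query* names a vertex set $A$ and returns $w(A)$, the total weight of the edges inside $A$. Logarithms are to base 2. Arithmetic on the answers is exact and has unit cost. For rational weights, our algorithms are also polynomial in the bit model.

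**Theorem 1.** *Fix an integer $\gamma\ge1$, and let $n^2\ge m\ge 2$. There is a randomized polynomial-time algorithm that always asks $O(m\log n/\log m)$ additive queries and, with probability $1-O(m^{-\gamma})$, finds all edges of $G$ and their weights. The weights may be arbitrary nonzero reals.*

### Previous results

The main theorem of Kim [9, Theorem 1.1] assumes $\alpha\le|w(e)|\le\beta$ for every edge, where $0<2\alpha<\beta$. It gives $O(m\log(\beta/\alpha)\log n/\log m)$ queries and success probability $1-O(m^{-0.02})$. Since $\log(\beta/\alpha)>1$, Theorem 1 contains it.

Without a polynomial running time, the optimal bound $O(m\log n/\log m)$ is due to Choi and Kim [7], under mild conditions, and to Bshouty and Mazzawi [2]. For positive weights, Bshouty and Mazzawi [3] gave a deterministic polynomial-time algorithm with $O(m\log n/\log m+m\log\log m)$ queries.

The strongest previous result is Choi's [6]. It gives a randomized polynomial-time algorithm with $O(m\log n/\log m)$ queries for arbitrary real weights, with failure probability $O(\log m/m)$ as quoted in [10]. Recent work still uses the algorithms of this 22-page paper as black boxes [5, 10], and I know of no later simplification.

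### What is new

Apart from the error exponent, the statement of Theorem 1 is Choi's. The contribution here is the proof, which occupies Sections 2–4 and uses no result from the literature.

The new ingredient is Lemma 1, a variant of Lindström's construction of detecting matrices [11, 12]. That construction and its Fourier versions [1, 3] label groups of coins by subsets of all sizes of a ground set. The resulting linear system is *triangular*: a group can be decoded only after the earlier groups are known exactly, so one wrong guess corrupts later ones. Most of the work in Kim's proof goes into locating and repairing such errors with a biased random walk.

We use as labels only the $k$-subsets of a $3k$-set. The system then becomes *diagonal*, and it still needs only two weighings per group. Errors cannot propagate, so there is no correction procedure, no random walk, and no estimate involving the sizes of the weights.

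The remaining steps use familiar ideas:

- Section 3 combines the standard one-sparse recovery test from data streams (see [8]) with the random splitting of Capetanakis [4] and Tsybakov and Mikhailov [13].
- Section 4 follows Kim's plan of partitioning the vertices at random and treating high degrees separately. It needs neither his degree estimation nor his martingale inequalities.

The only tail bound used is Markov's inequality.

Lemma 1 also gives the following result, which appears to be new. It is proved in Section 5 and is not needed for Theorem 1.

**Theorem 2.** *Let $n^2\ge m\ge2$. If all weights are positive, a deterministic polynomial-time algorithm finds $G$ and its weights with $O(m\log n/\log m)$ additive queries.*

This removes the $m\log\log m$ term from [3]. Its coin-weighing version, Lemma 3, answers the question about positive weights at the end of [9].

### Notation

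Let $Q$ be the least power of two with $Q\ge m^{1/12}$, and put
$$D=Q^4,\qquad L=\lceil\log_Q n\rceil .$$
Then $Q\ge2$ and $m\le D^3=O(m)$. Also $L=O(\log n/\log m)$, because $m\le n^2$.

In the *coin-weighing problem* there are coins $j=0,\dots,n-1$ with hidden real weights $x_j$. Coin $j$ is *counterfeit* if $x_j\ne0$. A *weighing* returns $\sum_{j\in A}x_j$ for a set $A$ of our choice.

## 2. Large coefficients at constant cost

**Lemma 1.** *Let $A_1,\dots,A_p$ be disjoint sets of coins, and let $a_j\in\{0,1,\dots,Q\}$ be given coefficients. The $p$ sums $\sum_{j\in A_i}a_jx_j$ can be computed deterministically in polynomial time from at most $2p+16Q^3$ weighings.*

*Proof.* Write $Q=2^{k-1}$ and let $N=\binom{3k}{k}\le 8^k=8Q^3$. We process the sets in batches of $N$, padding the last batch with empty sets. It suffices to handle one batch with $2N$ weighings.

Label the sets of a batch as $A_S$, where $S$ ranges over the $k$-subsets of $\{1,\dots,3k\}$. Each $S$ has exactly $Q$ subsets of even size. For each coin $j\in A_S$, choose a family $\mathcal F_j$ consisting of $a_j$ of these even subsets of $S$. For every $T\subseteq\{1,\dots,3k\}$ with $|T|\le k$, obtain
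$$y_T=\sum_S\ \sum_{\substack{j\in A_S\\ T\cap S\in\mathcal F_j}}x_j .$$
Each $y_T$ is a single weighing, because the sets $A_S$ are disjoint. Since $\binom{3k}{i-1}\le\frac12\binom{3k}{i}$ for $1\le i\le k$, there are at most $2N$ weighings.

We claim that, for every $k$-subset $S$,
$$\sum_{T\subseteq S}(-1)^{|T|}\,y_T=\sum_{j\in A_S}a_jx_j .$$
If $j\in A_S$, the coefficient of $x_j$ on the left is $\sum_{T\in\mathcal F_j}(-1)^{|T|}=a_j$.

Suppose instead that $j\in A_{S'}$ with $S'\neq S$. As $|S|=|S'|$, there is an element $i\in S\setminus S'$. Adding $i$ to $T$ or removing it changes the sign $(-1)^{|T|}$ but does not change $T\cap S'$. So the terms containing $x_j$ cancel in pairs. ∎

## 3. Finding the counterfeit coins

**Lemma 2.** *Suppose there are $s\le2m$ counterfeit coins. There is a randomized polynomial-time algorithm, which knows $m$ but not $s$, that with probability $1-O(m^{-2})$ outputs $x$ after $O((s+D)L)$ weighings.*

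*Proof.* The algorithm keeps a family of disjoint *active* sets, initially just the set of all coins. It runs for $R=\lceil4\log m\rceil$ rounds. In each round it does the following for every active set $A$.

1. **Guess.** Compute $\sigma=\sum_{j\in A}x_j$ and $\tau=\sum_{j\in A}jx_j$. If $\sigma\ne0$ and $\tau/\sigma\in A$, guess that $\tau/\sigma$ is the only counterfeit coin in $A$ and has weight $\sigma$. Otherwise guess that $A$ has no counterfeit coin. Let $g_j$ $(j\in A)$ be the guessed weights.
2. **Test.** Choose independent uniform $r_j\in\{1,\dots,Q\}$ and check whether $\sum_{j\in A}r_jx_j=\sum_{j\in A}r_jg_j$. Do this 48 times, independently.
3. **Accept or split.** If all checks pass, accept the guess and retire $A$. Otherwise split $A$ into two active sets for the next round, sending each coin to either set independently with probability $1/2$.

If no active set remains at the end, output the accepted guesses. Otherwise give up.

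Every index $j$ has $L$ digits in base $Q$, so $\tau$ is a known linear combination of $L$ sums with coefficients less than $Q$. Hence one round, for all active sets together, takes $L+49$ applications of Lemma 1.

If $A$ contains at most one counterfeit coin, the guess is correct and is accepted. Therefore *every set that is split contains at least two counterfeit coins*. In particular, no round has more than $2m$ active sets. We now bound three bad events.

*A wrong guess is accepted.* Suppose $g_j\neq x_j$ for some $j\in A$. Whatever the other coefficients are, at most one value of $r_j$ passes a check. So a wrong guess is accepted with probability at most $Q^{-48}\le m^{-4}$. There are at most $2mR$ guesses, so this event has probability $O(m^{-2})$.

*The algorithm gives up.* Then some set is split in round $R$, so two counterfeit coins stayed together through $R-1$ splits. This has probability at most $\binom s2 2^{-(R-1)}=O(m^{-2})$.

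*There are at least $t=3(s+R)$ splits.* Call a split *useful* if both parts receive a counterfeit coin. There are at most $s$ useful splits, since each one strictly refines the partition of the counterfeit coins. Given the past, each split is useful with probability at least $1/2$. So, if $H$ is the number of heads in $t$ fair tosses, this event has probability at most
$$\Pr[H\le s]\le \mathbb E\,2^{s-H}=2^s(3/4)^t\le2^{-R}\le m^{-4}.$$

If none of these events occurs, the output is $x$, and at most $2t+1$ sets are processed in all. By Lemma 1, the number of weighings is at most
$$(L+49)\bigl(2(2t+1)+16Q^3R\bigr)=O((s+D)L),$$
where we used $R=O(Q)$ and $D=Q^4$. ∎

For $s\le m$, Lemma 2 already gives Kim's coin-weighing theorem [9, Theorem 1.2], with no condition on the weights.

## 4. Finding the graph: proof of Theorem 1

Let $W$ be the symmetric matrix of edge weights, with zero diagonal. For any vertex sets $A$ and $B$,
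$$\mathbf 1_A^{\mathsf T}W\mathbf 1_B=w(A\cup B)-w(A\setminus B)-w(B\setminus A)+w(A\cap B).\tag{1}$$
Indeed, both sides count an edge twice if it lies inside $A\cap B$, once if it joins two of the three sets $A\setminus B$, $B\setminus A$, $A\cap B$, and otherwise not at all. Thus we can apply Lemma 2 to any vector $W\mathbf 1_B$, paying four queries per weighing.

Give each vertex $v$ an independent uniform colour $h(v)\in\{1,\dots,D^2\}$. For each colour $c$ let $z_c=W\mathbf 1_{h^{-1}(c)}$, so that
$$z_c(u)=\sum_{v:\,h(v)=c}W_{uv}.$$
Say that $u$ *sees* $c$ if $z_c(u)\neq0$. Call $u$ *heavy* if it sees at least $D$ colours. Call a pair $\{u,v\}$ of distinct vertices a *candidate* if $u$ sees $h(v)$ and $v$ sees $h(u)$.

A *trial* chooses such a colouring and then does the following.

1. Learn every vector $z_c$ by Lemma 2.
2. For every heavy vertex $u$, learn $W\mathbf 1_{\{u\}}$, and hence the edges at $u$, by Lemma 2.
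3. Query every candidate and every pair found in step 2. Report those of nonzero weight.

The trial is abandoned if a call to Lemma 2 gives up, or if it is about to exceed $CmL$ queries, where $C$ is a sufficiently large absolute constant. Because of step 3, a trial reports only true edges, with their true weights. We show that it reports any given edge with probability $1-O(1/D)$.

**Steps 1 and 2 are correct and cheap.** Fix any colouring. A vertex $u$ sees at most $\deg u$ colours. So the vectors $z_c$ have at most $2m$ nonzero entries in total, and there are at most $2m/D\le2D^2$ heavy vertices. The vectors in step 2 also have at most $2m$ nonzero entries in total.

We therefore need at most $3D^2$ calls to Lemma 2. They all succeed except with probability $O(D^2/m^2)=O(1/D)$. In that case they use $O((4m+3D^3)L)=O(mL)$ queries.

**Step 3 is cheap.** Suppose a non-edge $\{u,v\}$ is a candidate. Then there are edges $uv'$ and $vu'$ with
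$$h(v')=h(v)\quad\text{and}\quad h(u')=h(u).$$
Here $v'\ne v$, $u'\neq u$ and $u\notin\{v,v'\}$. For a fixed such choice of $u,v',v,u'$, revealing $h(u)$ last shows that both equalities hold with probability $D^{-4}$.

There are at most $(2m)^2$ choices of the two oriented edges. So the expected number of non-edge candidates is at most $4m^2/D^4\le4m/D$. By Markov's inequality, with probability at least $1-4/D$ there are at most $m$ of them. If also steps 1 and 2 succeed, step 3 uses at most $2m$ queries.

**A given edge is caught.** Fix an edge $uv$. We claim that, with probability at least $1-1/D$, the vertex $u$ is heavy or sees $h(v)$.

Reveal all colours except $h(v)$, and let $P$ be the set of colours that $u$ sees in the graph $G-v$. Restoring $v$ changes $z_c(u)$ only for $c=h(v)$.

- If $|P|>D$, then $u$ is heavy, whatever the colour of $v$.
- If $|P|\le D$, then $h(v)\notin P$ with probability at least $1-1/D$. In that case $z_{h(v)}(u)=W_{uv}\ne0$, so $u$ sees $h(v)$.

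This proves the claim, and the same holds with $u$ and $v$ exchanged. So with probability at least $1-2/D$, the edge $uv$ has a heavy endpoint or is a candidate.

**Conclusion.** By these three estimates, a trial fails to report a given edge with probability $O(1/D)=O(m^{-1/3})$. Run $3\gamma+3$ independent trials and output all reported edges. This takes polynomial time and $O(mL)=O(m\log n/\log m)$ queries. The probability that some edge is never reported is at most $m\cdot O(m^{-\gamma-1})=O(m^{-\gamma})$. ∎

## 5. Supplement: positive weights without randomness

**Lemma 3.** *If all $x_j\ge0$ and there are $s$ counterfeit coins, a deterministic polynomial-time algorithm finds $x$ with $O((s+D)L)$ weighings, without knowing $s$.*

*Proof.* Weigh all the coins together, and stop if the total is zero. Otherwise keep a family of disjoint active sets of known positive weight, initially just the set of all coins. A set consisting of one coin is retired.

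In each round, do the following for every active set $A$. Take the first base-$Q$ digit position that is not constant on $A$, and let $d(j)$ be the digit of $j$ in that position. Compute
$$\mu=\frac{\sum_{j\in A}d(j)x_j}{\sum_{j\in A}x_j}.$$
One application of Lemma 1 does this for all active sets. Divide $A$ into three parts according to whether $d(j)<\mu$, $d(j)=\mu$ or $d(j)>\mu$. Weigh the parts and keep those of positive weight.

As $\mu$ is a weighted average with nonnegative weights, there are two cases.

- If $d$ is constant on the counterfeit coins of $A$, only the middle part is kept, and one more digit becomes constant. This happens at most $L$ times to sets containing a given counterfeit coin, hence at most $sL$ times in all.
- Otherwise both outer parts are kept, which strictly refines the partition of the counterfeit coins. This happens at most $s$ times.

In both cases $d$ takes fewer values on each kept part than on $A$. So there are at most $LQ$ rounds, and the number of weighings is $O(sL+LQ\cdot Q^3)=O((s+D)L)$. ∎

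*Proof of Theorem 2.* Apply Lemma 3 to $W\mathbf 1$, using (1). This finds the non-isolated vertices with $O(mL)$ queries. Stop if there are none, and otherwise discard the isolated vertices. Now $n\le2m$, so $L=O(1)$, and it suffices to finish with $O(m)$ queries.

Number the vertices $0,\dots,n-1$. An *$i$-block* is a class of vertices $v$ with the same value of $\lfloor v/Q^i\rfloor$. Say that $u$ is *adjacent* to a block $B$ if $\sum_{v\in B}W_{uv}>0$. There is only one $L$-block, and every vertex is adjacent to it. The $0$-blocks are single vertices, and once the edges are known their weights cost $m$ queries. So it suffices to find all adjacencies to $i$-blocks with $O(m)$ queries, given all adjacencies to $(i+1)$-blocks.

Let $F_u$ be the set of $i$-blocks contained in $(i+1)$-blocks adjacent to $u$. It includes every $i$-block adjacent to $u$, and $\sum_u|F_u|\le2mQ$. Call $u$ *light* if $|F_u|\le DQ$. At most $2m/D\le2D^2$ vertices are not light. We learn all their edges by Lemma 3, using $O(m+D^3)=O(m)$ queries.

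Next we colour the $i$-blocks with $D^2$ colours. A *conflict* is a light vertex $u$ together with two blocks of $F_u$ that have the same colour. Colour the blocks one at a time, always choosing a colour that creates the fewest new conflicts. By averaging, the total number of conflicts is at most
$$\frac1{D^2}\sum_{u\text{ light}}\binom{|F_u|}{2}\le\frac{DQ\cdot 2mQ}{2D^2}\le m .$$
Give each vertex the colour of its block, and define the vectors $z_c$ as in Section 4. They have at most $2m$ nonzero entries in total, so Lemma 3 finds them all with $O(m+D^3)=O(m)$ queries.

Finally, for each light $u$ and each $B\in F_u$ whose colour $u$ sees, test directly by (1) whether $u$ is adjacent to $B$. Since the weights are positive, every block adjacent to $u$ is tested.

At most $2m$ tests are positive. If the test of $(u,B)$ is negative, then $u$ is adjacent to another block $B'\in F_u$ of the same colour, which gives a conflict. Different negative tests give different conflicts, so at most $m$ tests are negative. Hence the tests also use $O(m)$ queries. ∎

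## References

1. N. H. Bshouty, Optimal algorithms for the coin weighing problem with a spring scale, *COLT 2009*.
2. N. H. Bshouty and H. Mazzawi, Reconstructing weighted graphs with minimal query complexity, *Theoret. Comput. Sci.* 412 (2011), 1782–1790.
3. N. H. Bshouty and H. Mazzawi, Toward a deterministic polynomial time algorithm with optimal additive query complexity, *MFCS 2010*, 221–232.
4. J. Capetanakis, Tree algorithms for packet broadcast channels, *IEEE Trans. Inform. Theory* 25 (1979), 505–515.
5. D. Chakrabarty and H. Liao, Query complexity of hypergraph connectivity and learnability using CUT oracles, arXiv:2607.01216 (2026).
6. S.-S. Choi, Polynomial time optimal query algorithms for finding graphs with arbitrary real weights, *COLT 2013*, PMLR 30, 797–818.
7. S.-S. Choi and J. H. Kim, Optimal query complexity bounds for finding graphs, *Artificial Intelligence* 174 (2010), 551–569.
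8. G. Cormode and D. Firmani, A unifying framework for $\ell_0$-sampling algorithms, *Distrib. Parallel Databases* 32 (2014), 315–335.
9. J. H. Kim, Finding weighted graphs by combinatorial search, arXiv:1201.3793 (2012).
10. H. Liao and D. Chakrabarty, Learning spanning forests optimally using CUT queries in weighted undirected graphs, arXiv:2306.10182 (2023).
11. B. Lindström, On a combinatorial problem in number theory, *Canad. Math. Bull.* 8 (1965), 477–490.
12. B. Lindström, On Möbius functions and a problem in combinatorial number theory, *Canad. Math. Bull.* 14 (1971), 513–516.
13. B. Tsybakov and V. Mikhailov, Free synchronous packet access in a broadcast channel with feedback, *Problems Inform. Transmission* 14 (1978), 259–280.
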